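\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\hT}{\widehat T}
\newcommand{\Talg}{T_{\rm alg}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
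\newenvironment{pf}{\noindent{\bf Proof:} }{\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Reflexive sheaves on principal\\[3mm] toric fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\pi:M\to X$ be a holomorphic principal bundle whose fiber is a compact
complex torus $T$. For positive elliptic fibrations with $\dim X\geq2$,
Verbitsky proved that stable bundles on $M$ are twists of pullbacks from $X$.
We prove this for Q-positive fibrations with any fiber, and for all simple
reflexive sheaves, as soon as $\dim X>\dim T$. The bound is optimal for every
simple abelian variety $T$. For fibrations of type $(1,1)$ we determine the
tori for which $\dim X\geq 2$ is enough. The conclusion also holds on every
simply connected compact homogeneous complex manifold. These results follow
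from a necessary and sufficient condition which involves no positivity and no
K\"ahler metric. In type $(1,1)$ this condition leads to a classification of
all holomorphic bundles on $M$ in terms of bundles on $X$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let a compact complex torus $T$ act freely and holomorphically on a compact
complex manifold $M$. The quotient map $\pi:M\to X$ is called a {\bf principal
toric fibration}. The classical Hopf and Calabi--Eckmann manifolds are examples
with $\dim T=1$. Fibers of higher dimension occur on compact Lie groups with a
left-invariant complex structure. In fact, every simply connected compact
homogeneous complex manifold is a principal toric fibration over a flag
manifold (\cite{Wa}, \cite{Ti}).

Suppose that $T$ is an elliptic curve, $\dim X\geq2$, and a K\"ahler form of $X$
becomes exact on $M$. Verbitsky \cite{V1} proved that a bundle on $M$ which is
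stable for a preferred Hermitian metric has the form $L\otimes\pi^*F$, with $L$
a line bundle. This was extended to Higgs bundles in \cite{BMV}. Structure and
filtrability theorems for sheaves on Hopf manifolds and on their subvarieties
were obtained in \cite{V2} and \cite{OV}. For tori of any dimension, Verbitsky
introduced {\bf Q-positive} fibrations (Definition \ref{def:pos}) and described
their subvarieties, with homogeneous manifolds as the motivation. He left open
whether the theorem on stable bundles holds for them (\cite{V3},
Subsection 1.2).

We call a sheaf on $M$ a {\bf twisted pullback} if, locally over $X$, it has the
form $P\otimes\pi^*F$, for a fixed $P\in\Pic^0(T)$. The fibration has {\bf type
$(1,1)$} if its characteristic classes vanish in $H^2(X,\cO_X)$. In that case a
twisted pullback is globally of the form $L\otimes\pi^*F$. Type $(1,1)$ is
automatic in the setting of \cite{V1}, and the global form cannot be expected
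without it (Remarks \ref{rem:ell} and \ref{rem:brauer}).

We say that $M$ has the {\bf pullback property} if every simple reflexive sheaf
on $M$ is a twisted pullback. This covers the stable bundles for all Gauduchon
metrics at once. At the other extreme, we call a vector bundle of rank $\geq2$
{\bf exotic} if it has no non-zero subsheaf of smaller rank, and restricts to
each fiber as a sum of pairwise non-isomorphic line bundles. An exotic bundle is
stable for every Gauduchon metric. It is not filtrable, not a twisted pullback,
and not of the form $L\otimes\pi^*F$.

Denote by $\Talg$ the largest quotient of $T$ which is an abelian variety, and
put $a(T)=\dim\Talg$.

\begin{theorem}\label{thm:A}
A Q-positive principal toric fibration has the pullback property if
$\dim X>\dim T$. If $X$ is projective, $\dim X>a(T)$ is enough. Conversely, let
$T$ be any simple abelian variety and $1\leq n\leq\dim T$. Then some Q-positive
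$T$-fibration over a projective $n$-fold carries an exotic bundle.
\end{theorem}

\begin{pf}See Corollary \ref{cor:pos} and Theorem \ref{thm:sharp}.\end{pf}

The case $\dim T=1$ contains Verbitsky's theorem. The next result identifies the
fibers for which his bound $\dim X\geq2$ remains valid.

\begin{theorem}\label{thm:B}
Let $T$ be a torus which occurs as the fiber of a Q-positive fibration of type
$(1,1)$. The following are equivalent.
\begin{description}
\item[(i)] Every Q-positive $T$-fibration of type $(1,1)$ with $\dim X\geq2$ has
the pullback property.
\item[(ii)] $\Talg$ is isogenous to a (possibly empty) product of pairwise
non-isogenous abelian varieties of Picard number one.
\end{description}
If (ii) fails, one such fibration over a projective surface carries an exotic
bundle.
\end{theorem}

\begin{pf}See Theorems \ref{thm:rho} and \ref{thm:surface}.\end{pf}

Condition (ii) also appears in \cite{Ba}, where it characterizes the abelian
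varieties with a rational polyhedral nef cone. For homogeneous manifolds no
assumption of positivity, dimension or genericity is needed.

\begin{theorem}\label{thm:C}
Let $M$ be a simply connected compact homogeneous complex manifold, fibered over
a flag manifold $X$ as above. Then every simple reflexive sheaf on $M$, and in
particular every stable bundle, has the form $L\otimes\pi^*F$. All torsion-free
coherent sheaves on $M$ are filtrable.
\end{theorem}

\begin{pf}See Theorems \ref{thm:homog} and \ref{thm:class}.\end{pf}

All of this rests on a criterion which reduces the question to rank one. It
applies to {\bf nondegenerate} fibrations (Definition \ref{def:pos}) over any
compact complex manifold. An elliptic fibration over a K\"ahler base is
nondegenerate exactly when $M$ is not K\"ahler.

\begin{theorem}\label{thm:D}
A nondegenerate principal toric fibration has the pullback property if and only
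if both conditions below hold.
\begin{description}
\item[(S)] Every irreducible subvariety of codimension two in $M$ is
$T$-invariant.
\item[(L)] For every generically finite surjection $Z\to X$ from a connected
compact manifold, each line bundle on $M\times_XZ$ restricts to the same element
of $\Pic^0(T)$ on all fibers.
\end{description}
In this case every reflexive sheaf on $M$ is canonically equivariant under the
universal cover of $T$. If in addition the type is $(1,1)$, then reflexive
sheaves on $M$ are equivalent to $\Pic^0(T)$-graded reflexive sheaves on $X$ with
$\dim T$ commuting nilpotent endomorphisms of degree zero.
\end{theorem}

\begin{pf}See Theorems \ref{thm:crit} and \ref{thm:class}.\end{pf}

The Kobayashi--Hitchin correspondence is not used. We work with the spectral
variety given by the Fourier--Mukai transform along the fibers. For non-K\"ahler
elliptic fibrations this construction is due to Br\^{\i}nz\u{a}nescu and Moraru
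\cite{BM} and to Br\^{\i}nz\u{a}nescu, Halanay and Trautmann \cite{BHT}; for
torus fibrations see \cite{Be}. Moraru \cite{Mo} observed that it explains
filtrability on classical Hopf manifolds. Our relation \eqref{eq:rel} is an
instance of the known principle that a gerbe constrains the supports of its
coherent sheaves (see the introduction to \cite{BBP}).

\section{Principal toric fibrations}

\subsection{The characteristic class and positivity}

From now on $X$ is a connected compact complex manifold of dimension $n\geq1$,
$T=V/\Gamma$ has dimension $g\geq1$, and $\pi:M\to X$ is a principal
$T$-fibration. For a map $p:Z\to X$ we write $M_Z=M\times_XZ$. The restriction of
a sheaf $E$ to the fiber $M_x$ is denoted by $E_x$. ``General'' means ``outside a
proper closed analytic subset''. Obvious pullbacks are often omitted.

Fix a basis $\gamma_1,\dots,\gamma_{2g}$ of $\Gamma$, with dual real coordinates
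$s^i$. Let $\theta=\sum\theta^i\gamma_i$ be a connection on $M$, with curvature
$d\theta=\pi^*R$. The class $c=[R]=\sum c^i\gamma_i$ has integral components
$c^i\in H^2(X,\R)$. We regard it as a linear map
\[
 c:V^*=\Hom_\R(V,\R)\to H^2(X,\R),\qquad c(\xi)=\sum\xi(\gamma_i)c^i .
\]
By the Leray spectral sequence, its image is the kernel of $\pi^*$ on
$H^2(X,\R)$. A {\bf quotient} of $T$ is a surjective homomorphism onto a complex
torus $T'=V'/\Gamma'$ of positive dimension. The associated $T'$-fibration has
class $c'=c|_{V'^*}$.

\begin{definition}\label{def:pos}
The fibration is {\bf nondegenerate} if $c'\neq0$ for every quotient. It is
{\bf Q-positive} (\cite{V3}) if $c(V'^*)$ contains a K\"ahler class for every
quotient. It has {\bf type $(1,1)$} if all $c^i$ map to zero in $H^2(X,\cO_X)$.
\end{definition}

\begin{remark}\label{rem:ell}
For a Q-positive fibration of type $(1,1)$, each $c(V'^*)$ is a rational subspace
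of $H^{1,1}(X)$. Hence it contains a rational K\"ahler class, and $X$ is
projective. If $g=1$, Q-positivity is the positivity of \cite{V1}, and it implies
type $(1,1)$. Indeed, identify $V$ with $\C$ and take $\theta$ of type $(1,0)$,
so that $c\in H^2(X,\C)$ has no $(0,2)$-part. Since ${\rm Re}(zc)$ is a K\"ahler
class for some $z\neq0$, the $(2,0)$-part vanishes too.
\end{remark}

\subsection{The dual torus}

The group $\hT=\Pic^0(T)=\Hom(\Gamma,U(1))$ is written additively. A point
$t\in\hT$ gives a character $\chi_t$ and a line bundle $P_t$. The Poincar\'e
bundle $\cP$ on $T\times\hT$ has a Hermitian metric with Chern form
$\sum ds^i\wedge\beta_i$, where the $\beta_i$ are invariant real $1$-forms giving
a basis of $H^1(\hT,\Z)$ (\cite{BL}, Section 2.5). For $v\in V$ put
$\beta_v=\sum s^i(v)\beta_i$. The Chern form has type $(1,1)$, so
$\beta_{Jv}\circ J=\beta_v$, where $J$ denotes the complex structures. In
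particular $\beta_v\wedge\beta_{Jv}$ is a semipositive $(1,1)$-form. A non-zero
subtorus $A\subset\hT$ is dual to a quotient $T_A$ of $T$, with Lie algebra
\[ V_A=V/\{v:\ \beta_v|_A=0\}. \]
We denote the class of the associated $T_A$-fibration by $c_A$.

Let $f:Z\to\hT$ be a holomorphic map from a compact manifold, possibly
disconnected. Let $A(f)$ be the smallest subtorus such that each component of $Z$
is mapped into a translate of it. Consider the maps
\begin{equation}\label{eq:sum}
 (z_1,z_1',\dots,z_l,z_l')\mapsto\sum\big(f(z_j)-f(z_j')\big),
\end{equation}
where $z_j,z'_j$ run over a component $Z_j$ of $Z$. Their images are irreducible
subvarieties, and an image of maximal dimension is a subgroup, equal to $A(f)$.
In particular, $A(f)$ is an abelian variety if $Z$ is Moishezon.

\begin{lemma}\label{lem:q}
Assume that $Z$ has pure dimension $k\geq1$ and $A=A(f)\neq0$. Let $\kappa$ be a
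semipositive $(1,1)$-form on $Z$, positive on a dense open set. Then
\[ q(v,w)=\int_Zf^*(\beta_v\wedge\beta_w)\wedge\kappa^{k-1} \]
descends to a nondegenerate form on $V_A$. Hence the functionals $q(\cdot,w)$ run
through all of $V_A^*$.
\end{lemma}

\begin{pf}
Since $A$ is the image of a map \eqref{eq:sum}, we have $f^*\beta_v=0$ if and only
if $\beta_v|_A=0$. If $f^*\beta_v\neq0$, then $q(v,Jv)>0$.
\end{pf}

\subsection{Line bundles}

Let $p:Z\to X$ be a holomorphic map from a connected compact manifold, and $L$ a
line bundle on $M_Z$ which is topologically trivial on the fibers. By the
universal property of $\cP$, there is a holomorphic map $f_L:Z\to\hT$ such that
$L$ is isomorphic, locally over $Z$, to the pullback of $\cP$ under $f_L$. It does
not depend on the trivializations of $M_Z$, because translations act trivially
on $\hT$.

\begin{lemma}\label{lem:rel}
The bundle $L$ has a Hermitian metric which is flat on the fibers. The Chern form
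of any such metric equals $\sum\theta^i\wedge f_L^*\beta_i+\eta$, where $\eta$ is a
$2$-form on $Z$. Consequently
\begin{equation}\label{eq:rel}
 \sum p^*c^i\cup f_L^*[\beta_i]=0\quad\text{in }H^3(Z,\R).
\end{equation}
\end{lemma}

\begin{pf}
Locally over $Z$ we have the metric pulled back from $\cP$, with Chern form
$\sum ds^i\wedge f_L^*\beta_i$. The ratio of two metrics flat on the fibers is a
function on the base. So a partition of unity on $Z$ gives a global such metric,
and the Chern form of any such metric differs from the local one by a form on the
base. The forms $\theta^i-ds^i$ come from the base as well. This gives the
formula, and differentiating it gives $\sum p^*R^i\wedge f_L^*\beta_i=-d\eta$.
\end{pf}

\begin{lemma}\label{lem:div}
Let $D\subset X$ be an irreducible hypersurface and $Z\to D$ a resolution of
singularities. The following are equivalent.
\begin{description}
\item[(a)] Some irreducible subvariety of codimension two in $M$ projects
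onto $D$.
\item[(b)] There are a line bundle $L$ on $M_Z$ and $t\in\hT$ such that
$L_z\otimes P_t$ is the bundle of a non-zero effective divisor, for all $z$ in a
non-empty open subset of $Z$.
\item[(c)] There are a quotient $T'$ which is an abelian variety and a
$T$-equivariant holomorphic map $M_Z\to T'$.
\end{description}
\end{lemma}

\begin{pf}
The strict transform of a subvariety as in (a) is a divisor on $M_Z$, and its line
bundle satisfies (b). Given (c), take a component of the preimage of a divisor of
$T'$ which dominates $Z$. Its image in $M$ satisfies (a).

Assume (b). For $m\in M_Z$ let $\mu_m:T\to M_Z$ be the orbit map. Then
$h(m)=\mu_m^*L\otimes P_t$ defines a holomorphic map from $M_Z$ to a component of
$\Pic(T)$. It is equivariant for the action of $T$ on $\Pic(T)$ by translations.
An effective line bundle on $T$ is the pullback of an ample one from the quotient
of $T$ by the kernel of its Chern form (\cite{BL}, Section 3.3). Two ample bundles
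with the same Chern class are translates of each other. Hence the effective
bundles in our component form a single $T$-orbit, isomorphic to a quotient $T'$
which is an abelian variety. The map $h$ sends an open set into this closed orbit,
so it sends all of $M_Z$ into it.
\end{pf}

\section{The spectrum of a coherent sheaf}

Let $E$ be a coherent sheaf on $M$, and $\mu:M\times T\to M$ the action. Let
$\mathcal F^j$ be the $j$-th direct image of $\mu^*E\otimes\cP^{-1}$ under
$M\times T\times\hT\to M\times\hT$. For a trivialization $M_U=U\times T$, let
$\mathcal G^j_U$ be the $j$-th direct image of $E\otimes\cP^{-1}$ under
$U\times T\times\hT\to U\times\hT$. These sheaves are coherent by Grauert's
theorem. The isomorphism $\cP_{(s+s',t)}\cong\cP_{(s,t)}\otimes\cP_{(s',t)}$ and a
translation in the fiber variable give
\begin{equation}\label{eq:FG}
 \mathcal F^j\cong\cP\otimes\mathcal G^j_U\quad\text{on }U\times T\times\hT .
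\end{equation}
Hence the supports of the sheaves $\bigoplus_j\mathcal G^j_U$ glue to a closed
analytic set $\Sigma(E)\subset X\times\hT$, which we call the {\bf spectrum}
of $E$.

The Fourier--Mukai transform with kernel $\cP^{-1}$ is an equivalence between the
coherent derived categories of $T$ and $\hT$. Up to a shift, its inverse is the
transform with kernel $\cP$ (\cite{Mu}; for arbitrary tori see \cite{BBP},
Theorem 2.1). The latter sends the skyscraper at $t$ to $P_t$, and so is exact on
sheaves of finite length. We use the following consequence.

\begin{quote}
$(*)$ Let $G$ be a coherent sheaf on $T$ with $H^*(T,G\otimes P_t^{-1})=0$ for all
$t$ outside a finite set $I$. Then $G$ is an iterated extension of line bundles
$P_t$ with $t\in I$.
\end{quote}

\begin{proposition}\label{prop:spec}
Assume that the fibration is nondegenerate.
\begin{description}
\item[(1)] Let $Z$ be a resolution of an irreducible component of $\Sigma(E)$
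which dominates $X$, with projections $p:Z\to X$ and $f:Z\to\hT$. Then $p$ is
generically finite, and $rf=f_L$ for some $r\geq1$ and some line bundle $L$
on $M_Z$.
\item[(2)] For general $x$, the sheaf $E_x$ is an iterated extension of line
bundles $P_t$ with $(x,t)\in\Sigma(E)$.
\item[(3)] Every line bundle on $M$ is topologically trivial on the fibers, and no
proper subvariety of $M$ projects onto $X$.
\end{description}
\end{proposition}

\begin{pf}
(1) For some $j$, the pullback of $\mathcal F^j$ under $M_Z\to M\times\hT$ has rank
$r\geq1$. By \eqref{eq:FG}, its determinant $L$ satisfies $f_L=rf$. Thus
\eqref{eq:rel} holds for $f$.

Suppose that $k=\dim Z-n>0$. A general fiber $Z_x$ of $p$ is smooth of pure
dimension $k$, and $f$ is an immersion on a dense open subset of it. Let $\omega$
be an invariant K\"ahler form on $\hT$. Apply Lemma \ref{lem:q} to $f|_{Z_x}$ and
$\kappa=f^*\omega$, obtaining $A\neq0$ and $q$. Multiply \eqref{eq:rel} by
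$f^*[\beta_w\wedge\omega^{k-1}]$ and apply the Gysin map $p_*$. The result is
$\sum q(\gamma_i,w)c^i=0$ for all $w$. This means $c_A=0$, a contradiction.

(2) For general $x$, the sheaf $E$ is flat over $X$ along $M_x$, by generic
flatness. Also $\Sigma(E)$ has finitely many points over $x$, by (1). Base change
gives $H^*(E_x\otimes P_t^{-1})=0$ whenever $(x,t)\notin\Sigma(E)$. Now use $(*)$.

(3) Apply (2) to a line bundle, and to the structure sheaf of a subvariety.
\end{pf}

\section{Sheaves flat along the fibers}

\subsection{Local models}

Let $U\subset X$ be open, $F$ a reflexive sheaf on $U$, and
$\rho:\Gamma\to\Aut F$ a homomorphism. Denote by $F_\rho$ the sheaf on $U\times T$
whose local sections are the sections $\sigma$ of $\pr_U^*F$ on $\Gamma$-invariant
open subsets of $U\times V$ such that
$\sigma(x,v+\gamma)=\rho(\gamma)\sigma(x,v)$. It is reflexive, and
$P_t=\cO_{\chi_t}$.

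\begin{definition}
We call $\rho$ {\bf admissible} if there is a finite decomposition
$F=\bigoplus_{t\in\hT}F_t$ with $\rho(\gamma)=\chi_t(\gamma)e^{N(\gamma)}$ on
$F_t$. Here $N=N_t:V\to\End F_t$ is required to be $\C$-antilinear, with commuting
nilpotent values. A reflexive sheaf on $M$ is {\bf flat along the fibers} if,
locally over $X$, it is isomorphic to $F_\rho$ with $\rho$ admissible.
\end{definition}

The $F_t$ are the generalized eigensheaves of $\rho$, and $N$ is the logarithm of
its unipotent part. Both are therefore preserved by $\Gamma$-equivariant maps.
Reflexive twisted pullbacks correspond to a single $t$ and $N=0$. The next two
lemmas are relative versions of the description of homogeneous bundles on tori by
Matsushima \cite{Ma} and Morimoto \cite{Mor}.

\begin{lemma}\label{lem:hom}
For admissible $\rho$ and $\rho'$ one has
$\Hom(F_\rho,F'_{\rho'})=\Hom_\Gamma(F,F')$.
\end{lemma}

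\begin{pf}
The action on $\cHom(F,F')$ is admissible. So it suffices to show that a section
$\sigma$ of $F_\rho$ over $U\times T$ does not depend on $v$. We may assume that
$F=F_t$. Since $F$ is torsion-free, we may also fix a point $x$ where $F$ is
locally free. The function $e^{-N(v)}\sigma(x,v)$ has $\Gamma$-periodic norm, so it
is bounded. Hence $\sigma(x,\cdot)$ has polynomial growth, and is a polynomial.
Then $e^{-N(v)}\sigma(x,v)$ is a bounded polynomial in $v$ and $\bar v$, so it is
constant. Its terms not involving $\bar v$ add up to $\sigma(x,v)$.
\end{pf}

\begin{lemma}\label{lem:ext}
Let $U$ be a polydisc. Any iterated extension of line bundles $P_t$ on $U\times T$
is isomorphic to $F_\rho$, with $F$ free and $\rho$ admissible.
\end{lemma}

\begin{pf}
Let $v_j$ be complex coordinates on $V$, and write $N(v)=\sum N_j(x)\bar v_j$.
Multiplication by $e^{-N(v)}$ identifies $F_\rho$ with $\bigoplus P_t\otimes F_t$,
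equipped with the operator $\bar\partial+\sum N_j\,d\bar v_j$. We prove by induction
on the rank that the extension has this form, with the $N_j$ strictly upper
triangular in holomorphic frames of the $F_t$.

Consider an extension $0\to F_\rho\to E\to P_{t_0}\to0$. After a twist, $t_0=0$. The
complex $F_0(U)\otimes\Lambda^\bullet\langle d\bar v_j\rangle$, with differential
$\sum N_j\,d\bar v_j\wedge$, is a subcomplex of the Dolbeault complex of $F_\rho$.
The inclusion is a quasi-isomorphism. Indeed, the triangular filtration reduces
this to the K\"unneth formulas
\[
 H^k(U\times T,\cO)=\cO(U)\otimes\Lambda^k\langle d\bar v_j\rangle,\qquad
 H^k(U\times T,P_t)=0\quad(t\neq0).
\]
So the extension class is represented by $\sum b_j\,d\bar v_j$, with $b_j\in F_0(U)$
and $N_jb_k=N_kb_j$. On the summand $F_0\oplus\cO$, the commuting matrices
$\left(\begin{smallmatrix}N_j&b_j\\0&0\end{smallmatrix}\right)$ then describe $E$.
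\end{pf}

\subsection{Equivariance and removal of singularities}

Cover $X$ by small trivializing sets $U_i$. The fiber coordinates are related by
$v_{(i)}=v_{(j)}+h_{ij}(x)$, with holomorphic maps $h_{ij}=-h_{ji}$ to $V$. The
cocycle $\gamma_{ijk}=h_{ij}+h_{jk}+h_{ki}\in\Gamma$ represents $\pm c$.

Let $E$ be flat along the fibers, with local models $(F_i,\rho_i)$. By
Lemma \ref{lem:hom}, its transition maps have the form
\begin{equation}\label{eq:glue}
 \sigma_i(x,v+h_{ij}(x))=g_{ij}\,\sigma_j(x,v),\qquad
 g_{ij}g_{jk}g_{ki}=\rho_i(\gamma_{ijk}),
\end{equation}
where $g_{ij}:F_j\to F_i$ are $\Gamma$-equivariant isomorphisms. Therefore
translation in $v$ makes $E$ a $V$-equivariant sheaf, and the $\rho_i(\gamma)$ glue
to automorphisms of $E$. By Lemma \ref{lem:hom} again, this structure is canonical,
and all morphisms between such sheaves respect it.

We shall use the fact that $\pi_*$ preserves reflexivity. Indeed, the direct image
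of a reflexive sheaf is coherent and torsion-free, and its sections extend across
analytic sets of codimension two.

\begin{lemma}\label{lem:codim}
Let $E$ be a reflexive sheaf on $M$, and $\Delta\subset X$ an analytic set of
codimension $\geq2$. Suppose that, locally over $X\setminus\Delta$, the sheaf $E$ is
an iterated extension of line bundles $P_t$. Then $E$ is flat along the fibers over
all of $X$.
\end{lemma}

\begin{pf}
The finite set $I$ of those $t$ which occur is locally constant, hence constant, on
$X\setminus\Delta$. Let $r$ be the rank of $E$. Consider the finite-dimensional
commutative algebra and the homomorphism
\[
 \mathcal A=\prod_{t\in I}\Sym(\bar V)/(\bar V)^r,\qquad
 \rho(\gamma)=\big(\chi_t(\gamma)e^{\bar\gamma}\big)_{t\in I}\in\mathcal A^*,
\]
where $\bar V$ is the conjugate vector space. Through $\rho$, an
$\mathcal A$-module structure on a reflexive sheaf gives an admissible action, and
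the $\Gamma$-equivariant maps are the $\mathcal A$-linear ones. Every admissible
action of rank $r$ with characters in $I$ arises in this way.

Let $U$ be any trivializing open set, and put
$\mathcal U=(\cO_U\otimes\mathcal A)_\rho$. The sheaf $F=\pi_*\cHom(\mathcal U,E)$ is
reflexive, and $\mathcal A$ acts on it. Evaluation gives a map
\[ F_\rho=\pi^*F\otimes_{\cO\otimes\mathcal A}\mathcal U\longrightarrow E|_{M_U}. \]
Near a point of $U\setminus\Delta$ we have $E=G_\rho$, by Lemma \ref{lem:ext}. There
Lemma \ref{lem:hom} gives $F=\cHom_{\mathcal A}(\cO\otimes\mathcal A,G)=G$, and the
evaluation map is an isomorphism. Both sides are reflexive, so it is an isomorphism
everywhere.
\end{pf}

\section{Structure theorem for reflexive sheaves}

\subsection{A criterion for the pullback property}

Stability with respect to a Gauduchon metric is understood as in \cite{LT}. Recall
that stable sheaves are simple, and that non-zero effective divisors have positive
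degree.

Let the fibration be nondegenerate, and let $p:Z\to X$ be as in condition (L) of
Theorem \ref{thm:D}. Since $p^*$ is injective on real cohomology, $M_Z$ is
nondegenerate too. By Proposition \ref{prop:spec}(3), the map $f_L$ is defined for
every line bundle on $M_Z$, and (L) says that it is constant. By the same
proposition, (S) fails exactly when the conditions of Lemma \ref{lem:div} hold for
some $D$.

\begin{theorem}\label{thm:crit}
Let $M\to X$ be a nondegenerate principal toric fibration, with any Gauduchon metric
on $M$. The following are equivalent.
\begin{description}
\item[(i)] Every stable reflexive sheaf is a twisted pullback.
\item[(ii)] Every simple reflexive sheaf is a twisted pullback.
\item[(iii)] Every reflexive sheaf is flat along the fibers.
\item[(iv)] Conditions (S) and (L) hold.
\end{description}
\end{theorem}

\begin{pf}
If a simple sheaf is flat along the fibers, its automorphisms $\rho(\gamma)$ are
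scalars. Hence (iii) implies (ii), and (ii) implies (i).

\medskip\noindent{\bf (iv) implies (iii).} We show by induction on the rank that
every reflexive sheaf $E$ satisfies the hypothesis of Lemma \ref{lem:codim}. Let
$E\neq0$.

{\em Step 1: a subsheaf which is a twisted pullback.} By (L) and
Proposition \ref{prop:spec}(1), the components of $\Sigma(E)$ which dominate $X$ are
the sets $X\times\{t\}$, for $t$ in a finite set $I$. By part (2), a general $E_x$ is
an iterated extension of bundles $P_t$ with $t\in I$. Generic base change shows that,
for some $t\in I$, the locally defined reflexive sheaves
\[ F_U=\pi_*(E|_{M_U}\otimes P_t^{-1}) \]
have positive rank. A non-zero section of an iterated extension of bundles from
$\Pic^0(T)$ vanishes nowhere, as one sees from its highest non-zero graded
component. Thus the evaluation map $P_t\otimes\pi^*F_U\to E$ is injective on a
general fiber, and so it is injective. Its image does not depend on the
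trivialization. The images glue to a reflexive subsheaf $E'\subset E$ of positive
rank, which is a twisted pullback.

{\em Step 2: $E/E'$ is torsion-free.} Suppose not. Since $E'$ is reflexive, the
support of the torsion contains an irreducible hypersurface. By
Proposition \ref{prop:spec}(3), it equals $M_D$ for a hypersurface $D\subset X$. At a
general point of $M_D$ both sheaves are locally free, and the map $E'\to E$ drops
rank. Let $Z\to D$ be a resolution, and $\nu:M_Z\to M$ the induced map. Then
$K=\ker(\nu^*E'\to\nu^*E)$ has rank $k\geq1$. Put $L=(\det K)^{-1}$.

Let $U$ be a small neighbourhood of a general point of $D$. We may assume that
$F_U=\cO^m$ and that $D\cap U$ is smooth, with reduced equation $u$. Over $D\cap U$
we have $K\otimes P_t^{-1}\subset\cO^m$, and the Pl\"ucker coordinates of this
subsheaf are sections of $L\otimes P_{kt}$. If two of them were linearly independent
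on some fiber, they would remain so on nearby fibers. Then Lemma \ref{lem:div}(b)
would hold, contrary to (S). Hence the meromorphic map to the Grassmannian defined by
$K\otimes P_t^{-1}$ factors through $D\cap U$.

After replacing $U$ by a smaller open set meeting $D$, we therefore find a nowhere
vanishing section $\sigma$ of $F_U$ whose restriction to $M_D$ lies generically in
$K\otimes P_t^{-1}$. As a section of $E\otimes P_t^{-1}$, it vanishes at the general
point of $M_D$. Since $E$ is reflexive, $\sigma/u$ is again a section of
$E\otimes P_t^{-1}$. So $\sigma\in uF_U$, which is absurd.

{\em Step 3: the quotient.} Put $G=E/E'$. The induction hypothesis applies to
$G^{**}$. Choose $\Delta\subset X$ of codimension $\geq2$ such that both $E'$ and
$G^{**}$ are iterated extensions of bundles $P_t$, locally over $X\setminus\Delta$.
The support $W$ of $G^{**}/G$ has codimension $\geq2$. By (S), we can enlarge $\Delta$
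so that $W$ has codimension $\geq3$ over $X\setminus\Delta$.

For a small ball $\mathbb B\subset M\setminus\pi^{-1}(\Delta)$, Scheja's theorem
\cite{Sc} gives $H^1(\mathbb B\setminus W,\cO)=0$, and $E'$ is free on $\mathbb B$. So
any section of $G^{**}$ on $\mathbb B$ lifts to $E$ over $\mathbb B\setminus W$. The
lift extends across $W$, because $E$ is reflexive. Thus $G=G^{**}$ over
$X\setminus\Delta$, which completes the induction.

\medskip\noindent{\bf (i) implies (L).} Let $p:Z\to X$ be as in (L), let $L$ be a
line bundle on $M_Z$, and let $\nu:M_Z\to M$ be the projection. For general $x$,
\[ (\nu_*L)_x=\bigoplus_{p(z)=x}P_{f_L(z)}. \]
A non-zero saturated subsheaf of least rank in $(\nu_*L)^{**}$ is reflexive and
stable. By (i), its restriction to a general fiber is a sum of copies of a fixed
$P_t$. Hence $f_L^{-1}(t)$ projects onto $X$. Since $\dim Z=n$, this set is all
of $Z$.

\medskip\noindent{\bf (i) implies (S).} Suppose that (S) fails. By
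Lemma \ref{lem:div}(c), some irreducible hypersurface $M_D$ carries a meromorphic
function $\phi$ which is non-constant on the general fiber over $D$. Let
$E\subset\cO_M^2$ be the sheaf of pairs $(a,b)$ with $a+b\phi=0$ on $M_D$. The
quotient $\cO^2/E$ is torsion-free of rank one on $M_D$. So $E$ is reflexive, and its
slope is $-\delta/2$, where $\delta=\deg\cO(M_D)>0$.

A saturated subsheaf $H\subset\cO^2$ of rank one is a line bundle. It is embedded by
two sections $a,b$ of $H^{-1}$ with no common zeros in codimension one, so
$\deg H\leq0$. These sections are proportional on each fiber, by
Proposition \ref{prop:spec}(3). Hence $a+b\phi\not\equiv0$ on $M_D$, and
$H\cap E=H(-M_D)$ has degree $\leq-\delta$. This shows that $E$ is stable.

By (i) and Lemma \ref{lem:hom}, the inclusion $E\subset\cO^2$ is pulled back from the
base. Then $\phi$ is constant on the fibers, a contradiction.
\end{pf}

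\subsection{Classification in type $(1,1)$}

A {\bf nilpotent pair} $(F,N)$ consists of a reflexive sheaf $F$ on $X$ and a
$\C$-antilinear map $N:V\to\End F$ with commuting nilpotent values. Morphisms of pairs
are the sheaf maps which commute with $N$.

\begin{theorem}\label{thm:class}
Let $M\to X$ be a nondegenerate fibration of type $(1,1)$ with the pullback property.
There are line bundles $L_t$ on $M$, for $t\in\hT$, and reflexive sheaves $F(N)$ on
$M$, for nilpotent pairs $(F,N)$, such that $F(0)=\pi^*F$ and the following holds.
\begin{description}
\item[(a)] Every reflexive sheaf on $M$ is a finite sum
$E=\bigoplus_tL_t\otimes F_t(N_t)$. Morphisms between two such sums are the families
of morphisms of pairs $(F_t,N_t)\to(F'_t,N'_t)$.
\item[(b)] The sheaf $E$ is locally free if and only if all $F_t$ are. In this case
$E$ is a holomorphic deformation of $\pi^*\bigoplus F_t$.
\item[(c)] The simple reflexive sheaves are the $L_t\otimes\pi^*F$ with $F$ simple.
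Such a sheaf is stable for a Gauduchon form $\omega$ if and only if $F$ is stable for
the degree defined by the positive $\partial\bar\partial$-closed form
$\pi_*\omega^{n+g-1}$.
\item[(d)] If $X$ is projective, every torsion-free coherent sheaf on $M$ is
filtrable, that is, has a filtration with quotients of rank one.
\end{description}
\end{theorem}

\begin{pf}
The type is $(1,1)$. So, after refining the cover, we can write
$\gamma_{ijk}=\ell_{ij}+\ell_{jk}+\ell_{ki}$, where $\ell_{ij}=-\ell_{ji}$ are
holomorphic maps to $\Gamma\otimes_\Z\C$. Let $\lambda:\Gamma\to\End F$ be additive
with commuting values, and extend it $\C$-linearly to $\Gamma\otimes_\Z\C$. The data
$\rho=e^\lambda$, $g_{ij}=e^{\lambda(\ell_{ij})}$ satisfy \eqref{eq:glue}, and so
define a sheaf $F^\lambda$ on $M$. For each $t$ fix a homomorphism
$\lambda_t:\Gamma\to\C$ with $e^{\lambda_t}=\chi_t$. Put $L_t=\cO^{\lambda_t}$ and
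$F(N)=F^{N|_\Gamma}$.

By Theorem \ref{thm:crit}, any reflexive sheaf $E$ is given by data
$(F_i,\rho_i,g_{ij})$ as in \eqref{eq:glue}. Define $\lambda=\lambda_t+N_t|_\Gamma$ on
the $t$-component of $F_i$. The $g_{ij}$ commute with $\lambda$, and
$g_{ij}e^{-\lambda(\ell_{ij})}$ is a cocycle. It glues the $F_i$, with their gradings
and the $N_t$, to a sheaf $F$ on $X$ such that $E=F^\lambda$. By Lemma \ref{lem:hom},
a morphism $F^\lambda\to F'^{\lambda'}$ is given by local maps $F\to F'$ which
intertwine $\lambda$ and $\lambda'$. These maps intertwine the transition functions,
so they agree on overlaps. This proves (a).

Locally on $M$, the sheaf $F^\lambda$ is isomorphic to $\pi^*F$. Together with the
family $F^{z\lambda}$, $z\in\C$, this gives (b).

The first assertion of (c) follows from (a). Saturated subsheaves of
$L_t\otimes\pi^*F$ are reflexive, so by (a) they have the form $L_t\otimes\pi^*F'$
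with $F'\subset F$. Integration along the fibers gives $\deg\pi^*F'=\deg F'$, which
proves the second assertion.

If $F_t\neq0$, the common kernel of the operators $N_t(v)$ is a non-zero reflexive
sheaf. On a projective $X$ it contains a line bundle. Hence every non-zero reflexive
sheaf on $M$, and so every non-zero torsion-free one, has a subsheaf of rank one.
Saturate it and use induction on the rank to obtain (d).
\end{pf}

\begin{remark}\label{rem:brauer}
For a nondegenerate fibration over a projective base, type $(1,1)$ is necessary if all
stable reflexive sheaves are to have the form $L\otimes\pi^*F$. Suppose that $c^1$ has
non-zero image in $H^2(X,\cO)$, and take $\chi_t=\exp(2\pi\sqrt{-1}\,s^1/m)$. Since
$H^2(X,\Z)$ is finitely generated, the torsion class of $\chi_t(\gamma_{ijk})$ in
$H^2(X,\cO^*)$ is non-trivial for large $m$. By Gabber's theorem (\cite{CS},
Chapter 4), there is a non-zero vector bundle on $X$ twisted by this class. Through
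\eqref{eq:glue} it defines a twisted pullback on $M$. A non-zero saturated subsheaf of
least rank in it is stable. If this subsheaf were $L\otimes\pi^*F$, then $f_L\equiv t$,
and the transition functions of $L$ would trivialize the class.
\end{remark}

\section{Fibrations with the pullback property}

\subsection{A cohomological condition}

\begin{theorem}\label{thm:num}
Assume that $c'\cup[Y]\neq0$ in $H^*(X,\R)\otimes V'$, for every quotient $T'$ and
every irreducible subvariety $Y\subset X$ of codimension $\leq\dim T'$. Then the
fibration is nondegenerate and has the pullback property. If $X$ is projective, it is
enough to assume this in codimension $\leq a(T')$.
\end{theorem}

\begin{pf}
Taking $Y=X$ gives nondegeneracy. If (S) fails, Lemma \ref{lem:div}(c) trivializes an
associated $T'$-fibration over a resolution $p:Z\to D$ of a hypersurface, with
$a(T')\geq1$. Then $c'\cup[D]=p_*p^*c'=0$, which is excluded.

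Suppose that (L) fails for $p:Z\to X$ and $f=f_L$. Put $C=f(Z)$, $k=\dim C$ and
$A=A(f)$. Then $1\leq k\leq\dim T_A$. If $X$ is projective, then $Z$ is Moishezon, so
$\dim T_A=a(T_A)$.

Over a smooth Zariski open set $C^\circ\subset C$, the map $f$ is a proper submersion.
Let $\Phi$ be a fiber. Since $H^{2k}(C,\R)=H^{2k}_c(C^\circ,\R)=\R$, for an invariant
K\"ahler form $\omega$ on $\hT$ we have
\[
 f^*[\beta_v\wedge\beta_w\wedge\omega^{k-1}]=q(v,w)\,[\Phi],\qquad
 q(v,w)=\int_C\beta_v\wedge\beta_w\wedge\omega^{k-1}.
\]
Multiply \eqref{eq:rel} by $f^*[\beta_w\wedge\omega^{k-1}]$, and apply
Lemma \ref{lem:q} to a resolution of $C$. We obtain $p^*c_A\cup[\Phi]=0$.

The manifold $f^{-1}(C^\circ)$ is connected, so all components of all fibers over
$C^\circ$ are homologous. Choose such a component $\Phi_0$ through a point where $p$ is
a local isomorphism. Then $p^*c_A\cup[\Phi_0]=0$. The subvariety $Y=p(\Phi_0)$ has
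codimension $k$, and $p_*[\Phi_0]$ is a positive multiple of $[Y]$. Hence
$c_A\cup[Y]=0$, which is excluded too. Now apply Theorem \ref{thm:crit}.
\end{pf}

\begin{example}
For an elliptic fibration, the condition says that $c\neq0$ and $c\cup[D]\neq0$ for all
irreducible hypersurfaces $D$. This is much weaker than positivity. It holds for every
$c\neq0$ if $X$ has no hypersurfaces. By the hard Lefschetz theorem, the same is true
if $X$ is a simple abelian variety of dimension $\geq3$.
\end{example}

\subsection{Q-positive fibrations}

\begin{corollary}\label{cor:pos}
A Q-positive fibration has the pullback property if $n>\dim T$, or if $X$ is projective
and $n>a(T)$.
\end{corollary}

\begin{pf}
The subvarieties $Y$ in Theorem \ref{thm:num} have positive dimension. So
$\kappa\cup[Y]\neq0$ for every K\"ahler class $\kappa$.
\end{pf}

\begin{theorem}\label{thm:rho}
Assume that $\Talg$ is isogenous to a product of pairwise non-isogenous abelian
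varieties of Picard number one. Then every Q-positive $T$-fibration of type $(1,1)$
with $n\geq2$ has the pullback property.
\end{theorem}

\begin{pf}
Hypersurfaces of $X$ have positive dimension, so (S) holds as in
Theorem \ref{thm:num}. Suppose that (L) fails for $p:Z\to X$ and $f=f_L$, and put
$A=A(f)$. By Remark \ref{rem:ell}, $X$ is projective, so $T_A$ is a quotient of
$\Talg$. Abelian varieties of Picard number one are simple. Hence $T_A$ is isogenous to
a product $T_1\times\dots\times T_l$ of the same kind, and $V_A=\bigoplus V_j$. The
rational $J$-invariant alternating forms on $V_A$ have a basis $q_1,\dots,q_l$, where
$q_j$ is a polarization of $T_j$.

Choose a rational K\"ahler class $\kappa\in c(V_1^*)$. For $u\in c(V^*)$ put
\[ q_u(v,w)=\int_Zp^*(u\cup\kappa^{n-2})\cup f^*[\beta_v\wedge\beta_w]. \]
This form descends to $V_A$. It is $J$-invariant because $u$ has type $(1,1)$, and it
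is rational for $u=c^i$. Therefore $q_u=\sum d_j(u)q_j$, with linear functions $d_j$.
Multiply \eqref{eq:rel} by $p^*\kappa^{n-2}\cup f^*[\beta_w]$, with $w\in V_1$, and
integrate:
\[
 0=\sum_iq_{c^i}(\gamma_i,w)=\sum_id_1(c^i)\,q_1(\gamma_i,w)=d_1(c(\xi)),
 \qquad\xi=q_1(\cdot,w).
\]
These $\xi$ run through $V_1^*$, so $d_1(\kappa)=0$. Thus $q_\kappa$ is degenerate on
$V_A$, which contradicts Lemma \ref{lem:q}.
\end{pf}

\subsection{Homogeneous manifolds}

\begin{lemma}\label{lem:flag}
Let $X$ be a flag manifold and $0\neq y\in H^{2k}(X,\R)$. Then the space
$\{u\in H^2(X,\R):\ u\cup y=0\}$ has dimension at most $k$.
\end{lemma}

\begin{pf}
The cohomology of $X$ embeds in that of the full flag manifold, so we may assume that
$X$ is the latter. By Borel's theorem, $H^*(X,\R)$ is the coinvariant algebra of the
Weyl group. It has no non-zero invariants of positive degree. The divided differences
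$\partial_\alpha=(1-s_\alpha)/\alpha$ descend to this algebra and lower the
cohomological degree by two (\cite{BGG}).

The case $k=0$ is clear. If $k>0$, then $s_\alpha y\neq y$ for some root $\alpha$, so
$\partial_\alpha y\neq0$. If $uy=0$ and $u$ lies in the hyperplane fixed by $s_\alpha$,
then $u\,\partial_\alpha y=\partial_\alpha(uy)=0$. By induction, these $u$ form a space
of dimension at most $k-1$.
\end{pf}

\begin{theorem}\label{thm:homog}
Let $M\to X$ be a principal toric fibration over a flag manifold, with $\pi_1(M)$
finite. Then it is nondegenerate, of type $(1,1)$, and has the pullback property.
\end{theorem}

\begin{pf}
The type is $(1,1)$ because $H^2(X,\cO)=0$. The boundary map $\pi_2(X)\to\Gamma$ is
integration of $\pm c$, and its cokernel is finite. Hence $c:V^*\to H^2(X,\R)$ is
injective, and $\dim_\R c(V'^*)=2\dim T'$ for every quotient. By Lemma \ref{lem:flag},
this space cannot annihilate the class of a subvariety of codimension $\leq\dim T'$. So
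Theorem \ref{thm:num} applies.
\end{pf}

By the theorem of Wang and Tits, this covers all simply connected compact homogeneous
complex manifolds, other than the flag manifolds themselves, for which
Theorem \ref{thm:C} is trivial. Theorem \ref{thm:class} then describes all holomorphic
bundles on them.

\section{Exotic bundles on Q-positive fibrations}

\subsection{From closed forms to exotic bundles}

Let $f:X\to\hT$ be holomorphic. We call a real $2$-form on $X$ {\bf $f$-adapted} if it
is the sum of a $(1,1)$-form and a form $\sum\alpha^i\wedge f^*\beta_i$, with closed real
$1$-forms $\alpha^i$.

\begin{lemma}\label{lem:line}
Let $M_0\to X$ be a smooth principal $T$-bundle with a connection $\theta$ whose
$V$-valued curvature satisfies $R^{0,2}=0$. Suppose that
$\Omega=\sum\theta^i\wedge f^*\beta_i+\eta$ is closed and has rational class, for some
$f$-adapted $\eta$. Then $M_0$ can be made a holomorphic principal $T$-fibration which
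carries a line bundle $L$ with $f_L=kf+{\rm const}$, for an integer $k\geq1$.
\end{lemma}

\begin{pf}
Replacing $\theta^i$ by $\theta^i+\alpha^i$, we may assume that $\eta$ has type $(1,1)$.
Declare $\theta$ and the pullbacks of $(1,0)$-forms to have type $(1,0)$. This structure
is integrable because $R^{0,2}=0$. The form $\Omega$ has type $(1,1)$, since the Chern
form of $\cP$ does. Hence an integral multiple $k\Omega$ is the Chern form of a Hermitian
holomorphic line bundle $L$, flat on the fibers. Lemma \ref{lem:rel} gives
$f_L^*\beta_i=kf^*\beta_i$.
\end{pf}

\begin{lemma}\label{lem:exotic}
Let $M_0\to X$ be a nondegenerate $T$-fibration with class $c$, carrying a line bundle
$L$ with non-constant $f_L$. Then, for some $m\geq2$, a $T$-fibration over $X$ with class
$mc$ carries an exotic bundle.
\end{lemma}

\begin{pf}
The map $f_L$ does not lift to the universal cover of $\hT$. So we can choose $m$ such
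that the image of $H_1(X,\Z)$ is not contained in $mH_1(\hT,\Z)$. Then the unramified
cover
\[ \Sigma=\{(x,t):\ mt=f_L(x)\}\longrightarrow X \]
has no section. Let $M$ be the quotient of $M_0$ by the $m$-torsion subgroup $T[m]$.
Multiplication by $m$ identifies $T/T[m]$ with $T$, and makes $M$ a $T$-fibration with
class $mc$.

Locally over $X$, the direct image of $L$ on $M$ is the sum of the pullbacks of $\cP$
under the local sections of $\Sigma$. The decomposition is canonical, since there are no
non-zero maps between different summands. Hence a connected component
$\Sigma_0\subset\Sigma$ defines a direct summand $B$ of rank $\geq2$, with
$B_x=\bigoplus_{(x,t)\in\Sigma_0}P_t$.

Let $0\neq B'\subset B$ be a subsheaf. By Proposition \ref{prop:spec}, there is a
non-empty Zariski open set $X^\circ$ over which $B'$ is a subbundle and each $B'_x$
contains some $P_t$. This $P_t$ must be one of the summands of $B_x$. The points $(x,t)$
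with $P_t\subset B'_x$ form a closed analytic subset of the connected manifold
$\Sigma_0|_{X^\circ}$. It projects onto $X^\circ$, so it is the whole manifold. Thus $B'$
has full rank.
\end{pf}

\begin{lemma}\label{lem:rat}
Let $Y$ be a compact K\"ahler manifold, and $\mathcal Q\to Y$ a principal
$(\R/\Z)^l$-bundle with connection forms $\vartheta^j$. Let $b_j$ be closed real $1$-forms
on $Y$ with rational classes. Suppose that the form $\Psi=\sum d\vartheta^j\wedge b_j$ is
exact on $Y$, and $\Psi^{3,0}=0$. Then there is a real $2$-form $\eta$ on $Y$, with
$\eta^{2,0}$ holomorphic, such that $\sum\vartheta^j\wedge b_j+\eta$ is closed and has
rational class.
\end{lemma}

\begin{pf}
Choose $\eta$ with $d\eta=-\Psi$. The resulting closed form vanishes on the fibers. Its
image in the term $E_\infty^{1,1}\subset H^1(Y,\R)\otimes\R^l$ of the Leray spectral
sequence is given by the classes $[b_j]$, so it is rational. The spectral sequence is
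defined over $\Q$. Hence the class becomes rational after we add a closed form on $Y$ to
$\eta$. Finally $\partial\eta^{2,0}=0$, so by Hodge theory $\eta^{2,0}-\partial\zeta$ is
holomorphic for some $(1,0)$-form $\zeta$. Subtract $d(\zeta+\bar\zeta)$ from $\eta$.
\end{pf}

\subsection{The bound on the dimension is optimal}

\begin{theorem}\label{thm:sharp}
Let $T$ be a simple abelian variety and $1\leq n\leq\dim T$. Then some Q-positive
$T$-fibration over a projective $n$-fold carries an exotic bundle.
\end{theorem}

\begin{pf}
Let $W$ be the real Lie algebra of $\hT$. The pairing $\beta_v(w)$ identifies it with
$V^*$. An invariant $V$-valued $2$-form $R$ on $\hT$ is the same as a trilinear form
$\tau(w_1,w_2,w_3)=\beta_{R(w_1,w_2)}(w_3)$, skew in $w_1,w_2$. The $3$-form
$\sum R^i\wedge\beta_i$ is the cyclic sum of $\tau$. The pairing is $J$-invariant, so
$R^{0,2}=0$ if and only if $\tau$ vanishes on triples of vectors of type $(0,1)$.

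Take an integral invariant K\"ahler form $\omega$ and an integral invariant $1$-form
$b\neq0$ on $\hT$. Put
\[
 \tau(w_1,w_2,w_3)=2b(w_3)\,\omega(w_1,w_2)-b(w_1)\,\omega(w_2,w_3)-b(w_2)\,\omega(w_3,w_1).
\]
Then $R$ is integral, $R^{0,2}=0$, and the cyclic sum is zero. Define $w\in W$ by
$b=\omega(w,J\,\cdot)$. Then $b(w)>0$, and
\[ \tau(\cdot,\cdot,w)=2b(w)\,\omega+b\wedge\iota_w\omega \]
is a K\"ahler form, because $\iota_w\omega=-b\circ J$.

Let $M_0\to\hT$ be a smooth principal $T$-bundle with a connection of curvature $R$. Apply
Lemma \ref{lem:rat} with $b_i=\beta_i$. Holomorphic $2$-forms on $\hT$ are invariant, so
the resulting $\eta$ is adapted to the identity map. Lemma \ref{lem:line} gives a
holomorphic structure on $M_0$ and a line bundle $L$ for which $f_L$ is finite.

Restrict to a smooth connected $n$-dimensional subvariety $X\subset\hT$. Every quotient of
$T$ is an isogeny, and $c(w)$ is a K\"ahler class. Hence $M_0|_X$ is Q-positive, and so is
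any fibration with class $mc$. Lemma \ref{lem:exotic} finishes the proof.
\end{pf}

\begin{remark}\label{rem:RM}
For each pair $n\leq g$ there are also examples of type $(1,1)$. Let $K$ be a totally real
field of degree $g$. Take $\hT=\C^g/(\cO_K+z\cO_K)$, with $z$ very general in the product
of upper half-planes, so that $\hT$ is simple. Its lattice is $\cO_K^2$, and $\Tr\det$ is a
polarization. In the proof above use $\tau=\Tr\big(\det(w_1,w_2)\,b(w_3)\big)$, where
$b:K^2\to K$ is the first coordinate. The cyclic sum vanishes because $\Lambda^3_KK^2=0$.
Every form $\tau(\cdot,\cdot,w)$ has type $(1,1)$, and it is the polarization when
$b(w)=1$.
\end{remark}

\subsection{Fibrations of type $(1,1)$ over surfaces}

\begin{theorem}\label{thm:surface}
Let $T$ be the fiber of some Q-positive fibration of type $(1,1)$, and suppose that
condition (ii) of Theorem \ref{thm:B} fails. Then some Q-positive $T$-fibration of type
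$(1,1)$ over a product of two curves carries an exotic bundle.
\end{theorem}

\begin{pf}
{\em Step 1: the base.} There is a simple abelian variety $S$ whose isotypic part $S^l$ in
$\Talg$ is of one of two kinds: either $l\geq2$, or $l=1$ and $S$ has Picard number
$\geq2$. Let $T_A$ be the corresponding quotient of $T$ with connected kernel, and
$A\subset\hT$ its dual. Put $e=\dim A$.

Choose integral invariant $(1,1)$-forms $\omega>0$ and $u$ on $A$ such that all eigenvalues
$a_j$ of $u$ relative to $\omega$ are irrational. If $l=1$, any $u$ not proportional to
$\omega$ will do, because a non-zero rational $(1,1)$-form on a simple torus is
nondegenerate. If $l\geq2$, tensor a polarization of the simple factor with the identity
matrix to get $\omega$, and with a symmetric integer matrix without rational eigenvalues to
get $u$. One can take a block sum of copies of
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and
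$\left(\begin{smallmatrix}0&1&0\\1&0&1\\0&1&1\end{smallmatrix}\right)$.

In suitable complex coordinates, $\omega=\sum dx_j\wedge dy_j$ and
$u=\sum a_j\,dx_j\wedge dy_j$. Let $\psi$ be the endomorphism of $V_A=H^1(A,\R)$ which
multiplies $dx_j$ and $dy_j$ by $a_j/e$. It is complex linear and has no rational
eigenvalue. It is rational, being the transpose of $\omega^{-1}u/e$.

Let $C\subset A$ be a smooth connected curve with class proportional to $\omega^{e-1}$. Put
$X=C\times C$, and let $f$ be the addition map of $A$. Superscripts $(1)$ and $(2)$ denote
pullbacks from the two factors of $A\times A$. Consider the integral $(1,1)$-form
\[
 \delta=f^*u-u^{(1)}-u^{(2)}
 =\sum a_j\big(dx_j^{(1)}\wedge dy_j^{(2)}+dx_j^{(2)}\wedge dy_j^{(1)}\big).
\]
On $C$, the form $dx_j\wedge dy_j$ is cohomologous to $\omega/e$, and products of coordinate
forms with different indices are exact. Hence, for every invariant $1$-form $\beta$ on $A$,
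\begin{equation}\label{eq:exact}
 \delta\wedge\beta^{(1)}+\omega^{(1)}\wedge(\psi\beta)^{(2)}\quad
 \text{is exact on }C\times A .
\end{equation}
The same holds with the factors interchanged.

{\em Step 2: the characteristic class.} The given Q-positive fibration has a projective
base. Integrating its class over a curve, we get $\gamma_0\in\Gamma$ with non-zero image in
$V'$ for every quotient.

Let $T''=V''/\Gamma''$ be the largest quotient of $T$, possibly zero, which is isogenous to
a product of simple tori not isogenous to $S$. The map $T\to T_A\times T''$ is surjective,
because the two factors have no simple constituent in common. Every simple quotient of $T$
factors through one of them. Choose $\gamma,\gamma'\in\Gamma$ and an integer $k>0$ such
that, in $V_A\oplus V''$,
\[ \gamma\mapsto k(\gamma_0,0),\qquad\gamma'\mapsto k(\psi\gamma_0,\gamma_0). \]
Put $R=\delta\,\gamma+(\omega^{(1)}+\omega^{(2)})\,\gamma'$. Its components have type
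$(1,1)$.

We check that this class is Q-positive on $X$. It suffices to consider a simple quotient,
with differential $\phi:V\to V'$. If it factors through $T''$, then $\phi\gamma=0$ and
$\phi\gamma'\neq0$. If it factors through $T_A$, then $\phi\gamma$ and $\phi\gamma'$ are
linearly independent. Indeed, for rational $(r,r')\neq(0,0)$, a multiple of
$\phi\circ(r+r'\psi)$ defines a quotient of $T$, and so does not kill $\gamma_0$. In both
cases some $\xi\in V'^*$ has $\xi(\gamma)=0$ and $\xi(\gamma')=1$. Then
$\xi(R)=\omega^{(1)}+\omega^{(2)}$ is a K\"ahler form.

{\em Step 3: the line bundle.} Let $\mathcal Q\to A\times A$ be a principal
$(\R/\Z)^3$-bundle with connection forms $\vartheta,\vartheta_1,\vartheta_2$, of curvatures
$\delta,\omega^{(1)},\omega^{(2)}$. Put $\beta=\beta_\gamma|_A$ and
$\beta'=\beta_{\gamma'}|_A=\psi\beta$. By \eqref{eq:exact} and Lemma \ref{lem:rat}, there
are closed forms with rational classes
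\[
 \vartheta\wedge\beta^{(1)}+\vartheta_1\wedge f^*\beta'+\eta_1,\qquad
 \vartheta\wedge\beta^{(2)}+\vartheta_2\wedge f^*\beta'+\eta_2,
\]
defined over $C\times A$ and $A\times C$ respectively, with $\eta_1^{2,0}$ and
$\eta_2^{2,0}$ holomorphic. Their sum over $X$ is
\[ \Omega'=\vartheta\wedge f^*\beta+(\vartheta_1+\vartheta_2)\wedge f^*\beta'+\eta . \]
A holomorphic $2$-form on $C\times A$ restricts on $X$ to a sum of terms
$\alpha^{(1)}\wedge\zeta^{(2)}=\alpha^{(1)}\wedge f^*\zeta$, where $\alpha$ and $\zeta$ are
holomorphic $1$-forms on $C$ and $A$. The case of $A\times C$ is symmetric. So $\eta$ is
$f$-adapted.

Let $M_0\to X$ be the $T$-bundle associated with $\mathcal Q|_X$ by the homomorphism
$(r,r_1,r_2)\mapsto r\gamma+(r_1+r_2)\gamma'$. The induced connection $\theta$ has curvature
$R$. Under $\mathcal Q|_X\times T\to M_0$, the form
$\Omega=\sum\theta^i\wedge f^*\beta_i+\eta$ pulls back to
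$\Omega'+\sum ds^i\wedge f^*\beta_i$, which is closed and has rational class. This map is
the pullback of the bundle $\mathcal Q$ to $M_0$. So the kernel of the induced map on $H^2$
is spanned by the $(1,1)$-forms $\delta,\omega^{(1)},\omega^{(2)}$. Adding a real
combination of them to $\eta$ makes $[\Omega]$ rational. Now apply Lemmas \ref{lem:line}
and \ref{lem:exotic}.
\end{pf}

\begin{remark}
Fix a torus $T$ as in Theorem \ref{thm:surface}. Let $n_0$ be the least integer such that
all Q-positive $T$-fibrations of type $(1,1)$ with $\dim X\geq n_0$ have the pullback
property. We have shown that $3\leq n_0\leq a(T)+1$, and the upper bound is attained in
Remark \ref{rem:RM} for every $g\geq2$. We do not determine $n_0$ for each individual $T$.
\end{remark}

\end{document}
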